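# The sharp Besov threshold for fractional power dissipative equations: uniqueness on one side, global solutions for all data on the other

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao, Yuan and Zhang solved $u_t+(-\Delta)^\alpha u=\pm|u|^bu$ globally for small data in the critical space $\dot B^{n/p-2\alpha/b}_{p,\infty}$, for $p$ below $p_*=nb(b+1)/(2\alpha)$. We determine what happens in every critical Besov space of negative order, for all real $\alpha>0$ and $b>2\alpha/n$. If $p>p_*$, or $p=p_*$ and $q>b+1$, then every datum, of any size, has infinitely many global solutions that are bounded at positive times. In all other cases small data have global solutions and uniqueness holds. At $p=p_*$ the problem is well-posed exactly when $nb/(2\alpha)\le q\le b+1$. Moreover, every distribution is the initial trace of a global solution. Nonlinearities with derivatives are also treated.

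## 1. Introduction

### Setting

Put $\theta=2\alpha>0$ and $m=b+1>1$. We study real solutions of
$$u_t+(-\Delta)^{\theta/2}u=Qf(u),\qquad f(u)=|u|^bu,\qquad x\in\mathbb R^n.\tag{1}$$
The main case is $Q=\pm1$, for which we set $d=0$. We also allow Fourier multipliers of order $0<d<\theta$. Their symbol is assumed to be smooth off the origin, homogeneous of degree $d$, nonzero outside some hyperplane through the origin, and to satisfy $Q(-\xi)=\overline{Q(\xi)}$. Examples are $\mathbf a\cdot\nabla$ and $\pm(-\Delta)^{d/2}$.

Let $S(t)=e^{-t(-\Delta)^{\theta/2}}$. A **solution** on a time interval $I$ is a function $u\in C(I;L^\infty)$ such that
$$u(t)=S(t-\tau)u(\tau)+\int_\tau^tS(t-s)Qf(u(s))\,ds\qquad(\tau<t\text{ in }I).\tag{2}$$
It is **global** if $I\supset(0,\infty)$. Rough data are attained as limits when $t\downarrow0$, as in [BC].

Set
$$a=\frac{\theta-d}{b},\qquad r_c=\frac na,\qquad \sigma_p=a-\frac np,\qquad \mathcal B_{p,q}=\dot B^{-\sigma_p}_{p,q}.$$
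The spaces $\mathcal B_{p,q}$ are the scale-invariant Besov spaces. They have negative order when $p>r_c$.

We have $am=a+\theta-d$, and $a>\theta/m$ if and only if $d<\theta/m$. In that case $\sigma_p=\theta/m$ exactly at
$$p_*=m\rho,\qquad\text{where }\rho=\frac n{a-d}\ge r_c .$$
For a Banach space $Y\supset\mathcal S$, let $Y^\circ$ be the closure of $\mathcal S$ in $Y$. For the Besov spaces considered here, $Y^\circ=Y$ when $p,q<\infty$.

### Previous results

*Existence.* For $d=0$, Miao, Yuan and Zhang [MYZ, Theorems 6.1 and 6.2] proved global well-posedness for small data in $\mathcal B_{p,\infty}$ with $\max(r_c,m)<p<p_*$. Besov–Morrey results are due to Kozono and Yamazaki [KY] for $\theta=2$, and to Zhanpeisov [Z] for all $\theta$, locally in time. They require regularity above $-\theta/m$. Lemarié-Rieusset [LR] treated quadratic nonlinearities in multiplier spaces.

For $\theta=2$ and $Q=1$, the strongest result is that of Diebou and Phuc [DP]. They prove global existence for small data in a capacitary space that contains $\mathcal B_{p_*,m}$ and is optimal for nonnegative solutions. Their data satisfy $S(t)\varphi\in L^m_{\rm loc}$ up to $t=0$.

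*Ill-posedness.* For $\theta=2$ and integer powers, Brandolese and Cortez [BCo] found blow-up from data that are small in $\mathcal B_{p_*,q}$, $q>m$. Chevyrev, Oh and Wang [COW] proved norm inflation for the cubic heat equation in $B^s_{\infty,\infty}$, $s\le-2/3$.

The non-uniqueness results I know for (1) concern the focusing equation. They involve supercritical spaces [HW], solutions that are unbounded at positive times [Te], special singular data [CDNW], or the doubly critical case [To].

*Navier–Stokes.* Coiculescu and Palasek [CP], and Cheskidov, Dai and Palasek [CDP], used infinite frequency cascades to prove non-uniqueness of solutions that are smooth for $t>0$. Chen, Liu and Yin treated hyperdissipation [CLY1]. They also found the uniqueness threshold $q=2$ in $\dot B^{-1}_{\infty,q}(\mathbb T^n)$, with non-uniqueness for a dense set of data when $2<q<\infty$ [CLY2]. Cheskidov and Hou [CH] used a cascade to construct global smooth solutions from rough data of arbitrary size.

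### Results

**Theorem 1.** Let $r_c>1$, $r_c<p\le\infty$, $1\le q\le\infty$ and $(p,d)\ne(\infty,\theta/m)$. Write $B=\mathcal B_{p,q}$ and $\sigma=\sigma_p$.

**(A)** Suppose that $\sigma>\theta/m$, or that $\sigma=\theta/m$ and $q>m$. For **every** $\varphi\in B$ and every $\varepsilon>0$ there are infinitely many global solutions $u\in C((0,\infty);B)$ such that $u(t)\to\varphi$ in $\mathcal S'$ as $t\downarrow0$ and
$$\sup_{t>0}\|u(t)\|_B\le C\|\varphi\|_B+\varepsilon,\qquad \sup_{t>0}\big(t^{\sigma/\theta}\|u(t)\|_p+t^{a/\theta}\|u(t)\|_\infty\big)\le\varepsilon.\tag{3}$$
They satisfy, pointwise,
$$u(t)=S(t)\varphi+\lim_{\tau\downarrow0}\int_\tau^tS(t-s)Qf(u(s))\,ds.\tag{4}$$
If $\varphi\in B^\circ$, they can be taken in $C([0,\infty);B)$.

**(B)** Suppose that $\sigma<\theta/m$, or that $\sigma=\theta/m$ and $q\le m$. There is $\delta>0$ such that each $\varphi$ with $\|\varphi\|_B<\delta$ has a global solution $U[\varphi]$ tending to $\varphi$ in $\mathcal S'$. If $\varphi\in B^\circ$ or $\|\varphi\|_B<\delta$, then on any interval $(0,T)$ at most one solution tends to $\varphi$ in $B$.

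**(C)** In the range of (B) there are two cases.

1. If $\sigma<\theta/m$, or if $\sigma=\theta/m$ and $q\ge\rho$, then $\sup_t\|U[\varphi](t)-U[\varphi'](t)\|_B\le C\|\varphi-\varphi'\|_B$ for small data. Also $U[\varphi]\in C([0,\infty);B)$ for small $\varphi\in B^\circ$.
2. If $\sigma=\theta/m$ and $q<\rho$, there is norm inflation. For every $\varepsilon>0$, some solution with $u(0)\in\mathcal S$ and $\|u(0)\|_B<\varepsilon$ has $\|u(T)\|_B>1/\varepsilon$ at a time $T<\varepsilon$.

For the equation of [MYZ, Theorem 6.2] we have $d=0$, so no case is excluded:

| Range | Behaviour in $\mathcal B_{p,q}$ |
|---|---|
| $r_c<p<p_*$, or $p=p_*$ and $r_c\le q\le m$ | globally well-posed for small data |
| $p=p_*$, $q\le m$, $q<r_c$ | small-data existence and uniqueness, but norm inflation |
| $p=p_*$ and $q>m$, or $p>p_*$ | infinitely many global solutions for every datum |

For example, the cubic heat equation on $\mathbb R^3$ is well-posed in $\dot B^{-2/3}_{9,q}$ only for $q=3$. By embedding, small-data existence also holds for $1\le p\le r_c$.

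Part (A) comes from a more general statement, which does not need $r_c>1$. Fix any $1<r<\infty$ and $m<\bar q<\infty$, and put
$$E=L^r\cap C_0,\qquad \|\cdot\|_E=\|\cdot\|_r+\|\cdot\|_\infty,\qquad H=B^{-\theta/m}_{r,\bar q}\cap B^{-\theta/m}_{\infty,\bar q}.$$
The Besov spaces in $H$ are inhomogeneous, so $E\hookrightarrow H$.

**Theorem 2.** Let $d<\theta/m$ and $T<\infty$. Let $v\in C([0,T];E)$ be any solution, let $\varphi\in\mathcal D'(\mathbb R^n)$ be any real distribution, and let $\varepsilon>0$. Then there is a solution $u\in C((0,T];E)$ with
$$\|u(t)-v(t)\|_E\le\varepsilon t^{-1/m}\quad(0<t\le T),\qquad u(t)\to\varphi\text{ in }\mathcal D'\quad(t\downarrow0).$$
If $Y$ is a Banach space with $H\hookrightarrow Y\hookrightarrow\mathcal D'$ and $\varphi\in Y^\circ$, one can arrange that $u(t)\to\varphi$ in $Y$. If $r_c>1$, every real distribution is the initial trace of infinitely many global solutions.

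In particular, in every dimension the defocusing equation $u_t-\Delta u+u^3=0$ has nonzero solutions with $\|u(t)\|_{B^{-2/3}_{\infty,\infty}}\to0$. Thus uniqueness itself fails in the spaces where [COW] proved norm inflation.

### What is new

To my knowledge, Theorem 1(A), Theorem 1(C2) and Theorem 2 are new even for the cubic heat equation. They give global existence, without smallness, in all the critical Besov spaces beyond the endpoint reached in [DP], and they identify the exact well-posedness range. The non-uniqueness holds for every datum, for both signs and for non-integer powers.

At $p=p_*$, parts (B) and (C1) extend the endpoint Besov existence result of [DP] to general $\theta$ and $Q$, and give uniqueness and stability in $B$. The case $\sigma<\theta/m$ is essentially classical and is included for completeness.

The same notion of solution is used on both sides of the threshold. In (A), the integral in (4) is improper, and $u$ need not be nonnegative when $\varphi$ is. So there is no conflict with nonexistence theorems for nonnegative solutions. The case $p=\infty$, $d=\theta/m$ is not treated.

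The main step is Proposition 6: a rapidly decaying oscillation can replace the initial value of a solution by any other, while barely changing the solution at later times. Several ideas are borrowed:

- high-to-low transfer from many separated frequencies comes from Bourgain and Pavlović [BP];
- a two-mode profile was used for the cubic equation in [COW];
- iterating the transfer infinitely often is the idea of [CP, CDP], and [CLY2] combines it with frequency splitting;
- the uniqueness argument follows Brezis and Cazenave [BC].

Part (C2) is an analogue of Wang's Navier–Stokes result [W].

## 2. Preliminaries

Put $\beta=d/\theta$ and $\mathcal GF(t)=\int_0^tS(t-s)QF(s)\,ds$.

**Kernels.** The kernel of $S(1)$ lies in $L^1\cap L^\infty$ [MYZ, Lemma 2.1]. Hence $S(t)$ is uniformly bounded on all Lebesgue and Besov spaces, and strongly continuous on $E$.

Let $k_t$ be the kernel of $S(t)Q$. By integration by parts, the part of $k_1$ at frequency $2^j$ is bounded by $C_M2^{j(n+d)}e^{-c2^{j\theta}}(1+2^j|x|)^{-M}$ for every $M$. Summing and rescaling gives
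$$|k_t(x)|\le C(t^{1/\theta}+|x|)^{-n-d}.\tag{5}$$
The same argument applies to $Q\partial_1$. Therefore, for $1\le\ell_0\le\ell\le\infty$,
$$\|S(t)Qg\|_\ell\le Ct^{-\beta-\frac n\theta(\frac1{\ell_0}-\frac1\ell)}\|g\|_{\ell_0},\qquad \|S(t)Q\partial_1g\|_\ell\le Ct^{-\beta-1/\theta}\|g\|_\ell.\tag{6}$$

**Besov spaces.** Homogeneous spaces of negative order are realized in $\mathcal S'$ by $\psi=\sum_j\dot\Delta_j\psi$. For $s>0$, [MYZ, Proposition 2.1] gives
$$\|\psi\|_{\dot B^{-s}_{p,q}}\simeq\big\|\,t^{s/\theta}\|S(t)\psi\|_p\big\|_{L^q((0,\infty),dt/t)}.\tag{7}$$
By Bernstein's inequality, $\mathcal B_{p,q}$ increases with $p$ and $q$. If $r<r_c<p$, then
$$E\hookrightarrow\mathcal B_{p,1},\qquad\text{and}\qquad H\hookrightarrow\mathcal B_{p,q}\ \text{ if }\sigma_p>\tfrac\theta m,\text{ or if }\sigma_p=\tfrac\theta m\text{ and }q\ge\bar q.\tag{8}$$
Indeed, low frequencies gain the summable factor $2^{j(n/r-a)}$, and for high frequencies one uses $\|\cdot\|_p\le\|\cdot\|_E$.

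**Bounded data.** We use repeatedly that
$$|f(x)-f(y)|\le C(|x|+|y|)^b|x-y|.\tag{9}$$
By (6), (9) and $\beta<1$, Picard iteration gives a local bounded solution for each datum in $L^\infty$, and bounded solutions of the integral equation are unique. For a datum in $E$, the solution is continuous in $E$ as long as it remains bounded. This follows from $\|f(u)\|_E\le\|u\|_\infty^b\|u\|_E$ and the singular Gronwall lemma.

## 3. Changing the initial value of a solution

In this section $d<\theta/m$, that is, $\beta<1/m$. Fix $T<\infty$ and $\gamma\in(\beta,1/m)$. Constants may depend on $T$, $\gamma$ and the fixed parameters. Define
$$\|y\|_*=\sup_{0<t\le T,\ 0\le\tau\le1}(t+\tau)^\gamma\|S(\tau)y(t)\|_E .$$
The inhomogeneous Littlewood–Paley blocks satisfy $\|\Delta_j\psi\|_E\le C\|S(2^{-j\theta})\psi\|_E$ for $j\ge0$. Since $\gamma<1/m$, it follows that
$$t^\gamma\|y(t)\|_E+\|y(t)\|_H\le C\|y\|_*\le C'\sup_s\|y(s)\|_E.\tag{10}$$

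For $\omega\ge0$ put $[\omega]=\int_0^T\omega+\sup_{0<s\le T}s\,\omega(s)$. Then
$$\int_0^t(t+\tau-s)^{-\gamma}\omega(s)\,ds\le C(t+\tau)^{-\gamma}[\omega].\tag{11}$$
Indeed, the left side is at most $\tau^{-\gamma}[\omega]$, and splitting at $t/2$ also bounds it by $Ct^{-\gamma}[\omega]$. By (6) and $\beta<\gamma$,
$$\|\mathcal GF\|_*\le C\big[\|F(\cdot)\|_E\big].\tag{12}$$

Although $f$ is odd, a linear wave with mean zero can produce a nonzero mean.

**Lemma 3.** There are $c_0,\epsilon_0>0$ such that
$$\Phi(\tau,y)=c_0\big(e^{-\tau}\cos y+\epsilon_0e^{-2^\theta\tau}\cos2y\big),\qquad \mu(\tau)=\frac1{2\pi}\int_0^{2\pi}f(\Phi(\tau,y))\,dy$$
satisfy $0<\mu(\tau)\le Ce^{-\tau}$ and $\int_0^\infty\mu=1$.

*Proof.* Let $I(\epsilon)$ be the mean of $f(\cos y+\epsilon\cos2y)$. Then $I\in C^1$, $I(0)=0$, and
$$I'(0)=\frac m{2\pi}\int_0^{2\pi}\big(|\cos y|^b-2^{-b/2}\big)\cos2y\,dy>0,$$
because the two factors have the same sign. Choose $\epsilon_0$ so that $I>0$ on $(0,\epsilon_0]$. Then $\mu(\tau)=c_0^me^{-m\tau}I(\epsilon_0e^{-(2^\theta-1)\tau})>0$. Choose $c_0$ to normalize the integral. ∎

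Put $\chi(\tau)=\int_\tau^\infty\mu$. Call $A$ an *amplitude* if it is real and $\hat A\in C_c^\infty$. For an amplitude $A$ and integers $L,N\ge1$, let $\lambda_j=N^j$ and
$$w_N=L^{-1/m}\sum_{j=1}^L\lambda_j^{\theta/m}A(x)\Phi(0,\lambda_jx_1),\qquad z_N(t)=S(t)w_N,\qquad \zeta_N(t)=\frac1L\sum_{j=1}^L\chi(\lambda_j^\theta t).$$
Then $w_N\in\mathcal S$, $0\le\zeta_N\le1$, $\zeta_N(0)=1$ and $\zeta_N(t)\le Ce^{-N^\theta t}$.

For large $N$, the $j$th summand of $w_N$ has spectrum in $\lambda_j/2\le|\xi|\le3\lambda_j$, and each dyadic block meets at most one of these annuli. With (7) this gives, for $1\le\ell,q\le\infty$,
$$\begin{gathered}\|w_N\|_{\dot B^{-\theta/m}_{\ell,q}}\le CL^{\frac1q-\frac1m}\|A\|_\ell,\qquad t^{1/m}\|z_N(t)\|_\ell\le CL^{-\frac1m}\|A\|_\ell,\\ \|z_N(t)\|_H\le CL^{\frac1{\bar q}-\frac1m}\|A\|_E.\end{gathered}\tag{13}$$
So the wave is small in $H$ when $L$ is large. The next lemma shows that it nevertheless acts like an additional initial datum $Qf(A)$.

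**Lemma 4.** Fix $v\in C([0,T];E)$, $h\in E$, $A$ and $L$. Put
$$R_N=\mathcal G[f(v+z_N)-f(v)]-S(\cdot)h,\qquad \Theta=\sup_{0<t\le T+1}t^\gamma\|S(t)Qf(A)-S(t)h\|_E.$$
Then $\limsup_{N\to\infty}\|R_N+\zeta_Nh\|_*\le C\Theta$, where $C$ is independent of $v,h,A,L$.

*Proof.* Constants $C'$ may depend on $v,A,L$, but not on the frequencies. Let
$$Z_\lambda(t)=S(t)\big[\lambda^{\theta/m}A\,\Phi(0,\lambda x_1)\big],$$
so that $z_N=L^{-1/m}\sum_jZ_{\lambda_j}$.

*Step 1: one wave.* For $\nu\in\{\pm1,\pm2\}$ and $\tau=\lambda^\theta t$,
$$S(t)(Ae^{i\nu\lambda x_1})=e^{i\nu\lambda x_1}\mathcal F^{-1}\big(e^{-\tau|\nu e_1+\xi/\lambda|^\theta}\hat A\big).$$
For large $\lambda$, the function $e^{-\tau|\nu e_1+\xi/\lambda|^\theta}-e^{-\tau|\nu|^\theta}$ and its $\xi$-derivatives up to order $n+1$ are $O(\lambda^{-1}e^{-c\tau})$ on $\operatorname{supp}\hat A$. Hence
$$\|Z_\lambda(t)-\lambda^{\theta/m}A\,\Phi(\lambda^\theta t,\lambda x_1)\|_E\le C'\lambda^{\theta/m-1}e^{-c\lambda^\theta t}.\tag{14}$$

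Let $\Psi(\tau,y)=\int_0^y\big(f(\Phi(\tau,y'))-\mu(\tau)\big)dy'$. It is periodic in $y$, and $|\Psi|+|\Psi_y|\le Ce^{-\tau}$. By (9), (14) and the identity $f(xy)=f(x)f(y)$,
$$f(Z_\lambda(s))=\lambda^\theta\mu(\lambda^\theta s)f(A)+O_\lambda(s)+F_\lambda(s),\qquad O_\lambda(s)=\lambda^\theta f(A)\Psi_y(\lambda^\theta s,\lambda x_1),$$
where $\|F_\lambda(s)\|_E\le C'\lambda^{\theta-1}e^{-c\lambda^\theta s}$. By (12), $\|\mathcal GF_\lambda\|_*\le C'/\lambda$.

*Step 2: the oscillating part.* The function $f(A)$ is $C^1$, and $\partial_1f(A)=m|A|^b\partial_1A\in E$. With $\Psi$ evaluated at $(\lambda^\theta s,\lambda x_1)$,
$$O_\lambda=\lambda^{\theta-1}\big(\partial_1(f(A)\Psi)-\Psi\,\partial_1f(A)\big).$$
Apply (6) to both expressions for $O_\lambda$. For $0<t\le T+1$ and $\gamma_0=\min(1/\theta,\gamma-\beta)>0$, we obtain
$$\|S(t)QO_\lambda(s)\|_E\le C'\lambda^\theta e^{-\lambda^\theta s}\,t^{-\beta}\min\{1,(\lambda^\theta t)^{-1/\theta}\}\le C'\lambda^{-\theta\gamma_0}\,t^{-\gamma}\,\lambda^\theta e^{-\lambda^\theta s}.$$
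By (11), $\|\mathcal GO_\lambda\|_*\le C'\lambda^{-\theta\gamma_0}$.

*Step 3: the mean.* Let $M_\lambda(t)=\int_0^t\lambda^\theta\mu(\lambda^\theta s)S(t-s)h\,ds$. By (11),
$$\big\|\mathcal G[\lambda^\theta\mu(\lambda^\theta\cdot)f(A)]-M_\lambda\big\|_*\le C\Theta.$$
Moreover,
$$M_\lambda(t)-S(t)h+\chi(\lambda^\theta t)h=\int_0^t\lambda^\theta\mu(\lambda^\theta s)S(t-s)(h-S(s)h)\,ds+\chi(\lambda^\theta t)(h-S(t)h).$$
By strong continuity of $S$, the right side tends to $0$ in $E$, uniformly in $t$. Steps 1–3 give
$$\limsup_{\lambda\to\infty}\|\mathcal Gf(Z_\lambda)-S(\cdot)h+\chi(\lambda^\theta\cdot)h\|_*\le C\Theta.\tag{15}$$

*Step 4: interactions.* For real numbers $y_0,\dots,y_L$,
$$\Big|f\Big(\sum_jy_j\Big)-\sum_jf(y_j)\Big|\le C_L\sum_{i\ne j}|y_i|^b|y_j|.$$
To see this, compare both terms with $f(y_i)$, where $|y_i|$ is largest.

Take $y_0=v$ and $y_j=L^{-1/m}Z_{\lambda_j}$, and set $\lambda_0=1$. Then $\|y_j(s)\|_E\le C'\lambda_j^{\theta/m}e^{-c\lambda_j^\theta s}$ on $[0,T]$ for $0\le j\le L$. By (12),
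$$\Big\|\mathcal G\Big[f(v+z_N)-f(v)-\frac1L\sum_{j=1}^Lf(Z_{\lambda_j})\Big]\Big\|_*\le C'\sum_{i\ne j}\frac{\lambda_i^{\theta b/m}\lambda_j^{\theta/m}}{\max(\lambda_i,\lambda_j)^\theta}.$$
This tends to $0$ as $N\to\infty$, because $b/m+1/m=1$. Averaging (15) over $\lambda=\lambda_1,\dots,\lambda_L$ completes the proof. ∎

**Lemma 5.** For each $M$ there is $C_M$ with the following property. Let $v\in C([0,T];E)$ be a solution, let $h,w\in E$, and put $z=S(\cdot)w$ and
$$R=\mathcal G[f(v+z)-f(v)]-S(\cdot)h,\qquad \delta=\sup_{0<t\le T}t^\gamma\|R(t)\|_E.$$
Suppose that $t^{1/m}\|v(t)+z(t)\|_\infty\le M$ on $[0,T]$ and $C_M\delta\le1$. Then the solution $u$ with $u(0)=v(0)-h+w$ exists in $C([0,T];E)$, and
$$\|u-v-z-R\|_*\le C_M\delta.$$

*Proof.* While $u$ exists, $y=u-v-z$ satisfies
$$y=R+\mathcal GF,\qquad F=f(v+z+y)-f(v+z).$$
Put $e(t)=t^\gamma\|y(t)\|_E$. Consider an initial interval on which $t^{1/m}\|y(t)\|_E\le1$. There (9) gives
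$$\|F(s)\|_E\le C(M+1)^bs^{-b/m-\gamma}e(s),\tag{16}$$
and hence
$$e(t)\le\delta+C(M+1)^b\int_0^tt^\gamma(t-s)^{-\beta}s^{-b/m-\gamma}e(s)\,ds.$$

Since $b/m+\gamma<1$, we can choose $\kappa>1$ with $\kappa(b/m+\gamma)<1$. The $L^\kappa(0,t)$ norm of the kernel is $Ct^{1/\kappa-\beta-b/m}$, which is bounded on $[0,T]$ because $\beta<\gamma$. Hölder's inequality, followed by Gronwall's lemma for $e^{\kappa'}$, gives $e\le C'_M\delta$.

For small $\delta$ this implies $t^{1/m}\|y(t)\|_E\le1/2$. By continuity the bound persists, so $u$ exists on $[0,T]$. Finally, (12) and (16) give $\|\mathcal GF\|_*\le C_M\delta$. ∎

We need two density facts.

**(D1)** *The functions $f(A)$, with $A$ an amplitude, are dense in $E$.* Amplitudes are dense in $E$, and $f:E\to E$ is continuous. Its range contains $C_c$, since $f$ is a homeomorphism of $\mathbb R$ fixing $0$.

**(D2)** *The functions $Qg$, with $g$ real and $g,Qg\in\mathcal S$, are dense in $E$.* This is clear for $d=0$. Otherwise, choose coordinates in which the exceptional hyperplane is $\xi_n=0$. Let $\phi\in C_c^\infty(\mathbb R)$ be real, even and equal to $1$ near $0$. For an amplitude $h$, Young's inequality in $x_n$ gives $\|\phi(D_n/\eta)h\|_E=O(\eta^{1-1/r})$ as $\eta\to0$. The symbol of $Q$ is smooth and nonzero on the compact spectrum of $h-\phi(D_n/\eta)h$, so this function has the required form.

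**Proposition 6.** Let $v\in C([0,T];E)$ be a solution, $\psi\in E$ and $\varepsilon>0$. There are a solution $u\in C([0,T];E)$ and a continuous function $\zeta:[0,T]\to[0,1]$ with $\zeta(0)=1$ such that, on $[0,T]$,
$$t^{1/m}\|u(t)-v(t)\|_E\le\varepsilon,\qquad \|u(t)-(1-\zeta(t))v(t)-\zeta(t)\psi\|_H\le\varepsilon.$$

*Proof.* Put $h=v(0)-\psi$ and $M=1+T^{1/m}\sup_t\|v(t)\|_\infty$. Let $0<\eta<1$. We choose the parameters in the following order.

1. By (D2), (D1) and (6), choose $A$ so that $\Theta\le\eta$.
2. By (13) and $\bar q>m$, choose $L$ so that $t^{1/m}\|z_N(t)\|_E+\|z_N(t)\|_H\le\eta$ for all $t$ and all large $N$.
3. By Lemma 4 and $\zeta_N(t)\le Ce^{-N^\theta t}$, choose $N$ so large that
$$\|R_N+\zeta_Nh\|_*\le C\eta,\qquad \sup_t\zeta_N(t)\big(t^\gamma\|h\|_E+\|v(t)-v(0)\|_E\big)\le\eta.$$

Then $\sup_tt^\gamma\|R_N(t)\|_E\le C\eta$. Since $M$ does not depend on $\eta$, Lemma 5 applies when $\eta$ is small. It gives a solution $u$ with
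$$u-v=z_N-\zeta_Nh+y,\qquad \|y\|_*\le C(1+C_M)\eta.$$
Consequently
$$u-(1-\zeta_N)v-\zeta_N\psi=z_N+y+\zeta_N\,(v-v(0)).$$
For $\eta$ small enough, both claims follow from (10) with $\zeta=\zeta_N$. They extend to $t=0$ by continuity. ∎

## 4. Proof of Theorem 2 on $(0,T]$

Choose real $\varphi_k\in\mathcal S$ converging to $\varphi$ in $\mathcal D'$, and in $Y$ if $\varphi\in Y^\circ$. Put $u_0=v$. Let $u_k$ be the solution given by Proposition 6 for $(u_{k-1},\varphi_k,2^{-k}\varepsilon)$.

Since $\|u_k(t)-u_{k-1}(t)\|_E\le2^{-k}\varepsilon t^{-1/m}$, the sequence converges in $C([\tau,T];E)$ for each $\tau>0$. Its limit $u$ satisfies (2) and $\|u(t)-v(t)\|_E\le\varepsilon t^{-1/m}$.

Let $\mathcal N$ be either the norm of $Y$ or a seminorm $|\langle\cdot,\phi\rangle|$ with $\phi\in C_c^\infty$. In both cases $\mathcal N\le C_{\mathcal N}\|\cdot\|_H$. For $g$ in the domain of $\mathcal N$, convexity gives
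$$\mathcal N(u_j(t)-g)\le\max\{\mathcal N(u_{j-1}(t)-g),\,\mathcal N(\varphi_j-g)\}+C_{\mathcal N}2^{-j}\varepsilon.$$
Iterating, we find for every $k\ge0$ and $0<t\le T$ that
$$\mathcal N(u(t)-g)\le\max\Big\{\mathcal N(u_k(t)-g),\ \sup_{j>k}\mathcal N(\varphi_j-g)\Big\}+C_{\mathcal N}2^{-k}\varepsilon.\tag{17}$$

For $k\ge1$, $u_k$ is continuous at $0$ and $\|u_k(0)-\varphi_k\|_H\le2^{-k}\varepsilon$. Taking $g=\varphi$ therefore gives
$$\limsup_{t\downarrow0}\mathcal N(u(t)-\varphi)\le\sup_{j\ge k}\mathcal N(\varphi_j-\varphi)+2C_{\mathcal N}2^{-k}\varepsilon.$$
Letting $k\to\infty$ proves the convergence to $\varphi$. The statement about global solutions is proved in Section 6. ∎

## 5. Proof of Theorem 1(B) and (C1)

From now on $r_c>1$, and we take $1<r<r_c$. For $0<T\le\infty$ put
$$\|u\|_{\mathcal K_{\ell,q}}=\big\|\,t^{\sigma_\ell/\theta}\|u(t)\|_\ell\big\|_{L^q((0,T),dt/t)},$$
and
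$$X_T=\begin{cases}\mathcal K_{p,q}\cap\mathcal K_{p,\infty}\cap\mathcal K_{\infty,\infty}&\text{if }\sigma<\theta/m,\\ L^p_xL^m_t\cap\mathcal K_{\infty,\infty}&\text{if }\sigma=\theta/m,\ q\le m.\end{cases}$$
In the second case $p=m\rho\in(m,\infty)$, so Minkowski's inequality gives $\mathcal K_{p,m}=L^m_tL^p_x\hookrightarrow L^p_xL^m_t$. (This mixed norm corresponds to the endpoint Triebel–Lizorkin space in [DP].) In both cases, (7) gives
$$\|S(\cdot)\psi\|_{X_T}\le C\|\psi\|_B.\tag{18}$$

**Lemma 7.** If $|F|\le|V|^b|W|$, then $\|\mathcal GF\|_{X_T}\le C\|V\|_{X_T}^b\|W\|_{X_T}$, with $C$ independent of $T$.

*Proof.* Normalize $\|V\|_{X_T}=1$, so that $\|V(s)\|_\infty^b\le s^{\beta-1}$. Put $W_\ell(s)=s^{\sigma_\ell/\theta}\|W(s)\|_\ell$. For $\ell\in\{p,\infty\}$, (6) gives
$$t^{\sigma_\ell/\theta}\int_{t/2}^t\|S(t-s)QF(s)\|_\ell\,ds\le C\int_{1/2}^1(1-s)^{-\beta}W_\ell(ts)\,ds.\tag{19}$$

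*Case $\sigma<\theta/m$.* Let $\tilde p=\max(p,bp')$, where $p'$ is the conjugate exponent, and let $1/\ell_0=1/p+b/\tilde p=\min(m/p,1)$. Put
$$\kappa=\frac1\theta\Big(\frac n{\ell_0}-a+d\Big)=\frac1\theta\min(\theta-m\sigma,\ n-a+d)>0.$$
Interpolation gives $\|V(s)\|_{\tilde p}\le s^{-\sigma_{\tilde p}/\theta}$. By Hölder's inequality,
$$\|F(s)\|_{\ell_0}\le s^{\kappa-1}W_p(s).\tag{20}$$
By (6), for $\ell\in\{p,\infty\}$,
$$t^{\sigma_\ell/\theta}\int_0^{t/2}\|S(t-s)QF(s)\|_\ell\,ds\le C\int_0^{1/2}s^{\kappa-1}W_p(ts)\,ds.$$
Taking $L^q(dt/t)$ and $L^\infty$ norms here and in (19) proves the claim.

*Case $\sigma=\theta/m$.* Let $G(x)=\int_0^T|F(s,x)|\,ds$. Hölder's inequality gives $\|G\|_\rho\le\|W\|_{X_T}$.

Since $n>a>\theta/m$, (5) gives $\|k_\cdot(x)\|_{L^m_t}\le C|x|^{-n-d+\theta/m}$. Hence
$$\|\mathcal GF(\cdot,x)\|_{L^m_t}\le C\int|x-y|^{-n+(\theta/m-d)}G(y)\,dy.$$
Now $\theta/m-d=n/\rho-n/p$ and $1<\rho<p<\infty$. The Hardy–Littlewood–Sobolev inequality bounds the $L^p_x$ norm of the right side by $C\|G\|_\rho$.

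For the $\mathcal K_{\infty,\infty}$ norm, use (19) with $\ell=\infty$ and
$$\int_0^{t/2}|k_{t-s}|*|F(s)|\,ds\le C(t^{1/\theta}+|\cdot|)^{-n-d}*G\le Ct^{-(d+n/\rho)/\theta}\|G\|_\rho.$$
Since $d+n/\rho=a$, this is the required bound. ∎

**Existence.** By Lemma 7 and (9), there is $\delta_0>0$, independent of $T$, with the following property. If $\psi\in B$ and $\|S(\cdot)\psi\|_{X_T}\le\delta_0$, the Picard iterates for $u=S(\cdot)\psi+\mathcal Gf(u)$ converge in $X_T$ to a fixed point $U[\psi]$. For two such data,
$$\|U[\psi]-U[\psi']\|_{X_T}\le2\|S(\cdot)(\psi-\psi')\|_{X_T}.\tag{21}$$
By (18), small data allow $T=\infty$. The integrals converge absolutely, so the semigroup property gives (2). Continuity in $L^\infty$ for $t>0$ follows from (2) and the $L^1$-continuity of the kernels.

Next we check the initial trace. Let $F=f(U[\psi])$ and $\phi\in\mathcal S$.

- If $\sigma<\theta/m$, then $\int_0^t\|F\|_{\ell_0}\,ds\to0$ by (20), and $S(\tau)Q^*\phi$ is bounded in $L^1\cap L^\infty$.
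- If $\sigma=\theta/m$, then $\|\int_0^t|F|\,ds\|_\rho\to0$. The dyadic argument for (5) gives $\sup_\tau|S(\tau)Q^*\phi(x)|\le C_\phi(1+|x|)^{-n}$, which lies in $L^{\rho'}$.

In both cases $\langle\mathcal GF(t),\phi\rangle\to0$, so $U[\psi](t)\to\psi$ in $\mathcal S'$.

If also $\psi\in L^\infty$, the same Picard iterates are uniformly bounded on a short time interval. Thus $U[\psi]$ is then the unique bounded solution with datum $\psi$.

**Uniqueness.** Suppose that $u$ is a solution and $u(\tau)\to\varphi$ in $B$. For Schwartz $\psi$, we have $\|S(\cdot)\psi\|_{X_T}\to0$ as $T\to0$. So if $\varphi$ lies in $B^\circ$ or is small, (18) gives a small $T$ with $\|S(\cdot)\varphi\|_{X_T}\le\delta_0/2$.

For small $\tau$ we then have $\|S(\cdot)u(\tau)\|_{X_T}\le\delta_0$. Since $u(\tau)$ is bounded, $u(\tau+\cdot)=U[u(\tau)]$ on $(0,T)$. Letting $\tau\downarrow0$ and using (21) gives $u=U[\varphi]$ on $(0,T)$. Uniqueness of bounded solutions determines $u$ at later times. This proves (B).

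**Proof of (C1).** Let $u=U[\varphi]$, $u'=U[\varphi']$ and $F=f(u)-f(u')$.

Suppose first that $\sigma<\theta/m$. Fix $t>0$ and put $y=S(\cdot)(\varphi-\varphi')+\mathcal G(1_{(0,t)}F)$. Then
$$\|y\|_{X_\infty}\le C\|\varphi-\varphi'\|_B,\qquad y(t+\tau)=S(\tau)(u(t)-u'(t)).$$
Estimate $\|u(t)-u'(t)\|_B$ by (7). For $\tau\le t$, use
$$\tau^{\sigma/\theta}\|y(t+\tau)\|_p\le(\tau/t)^{\sigma/\theta}\|y\|_{\mathcal K_{p,\infty}}.$$
For $\tau>t$, use $\tau\simeq t+\tau$ and the $\mathcal K_{p,q}$ norm. This gives the Lipschitz bound.

Now let $\sigma=\theta/m$ and $\rho\le q\le m$. Jawerth's embedding [J] states that $L^\rho=\dot F^0_{\rho,2}\hookrightarrow\dot B^{n/p-n/\rho}_{p,\rho}$ for $1<\rho<p$. Hence $Q$ maps $L^\rho$ boundedly into $\mathcal B_{p,\rho}\hookrightarrow B\hookrightarrow\mathcal B_{p,m}$. By (7) and Minkowski's inequality,
$$\|\mathcal GF\|_{L^m_tL^p_x}+\sup_t\|\mathcal GF(t)\|_B\le C\|F\|_{L^1_tL^\rho_x}.\tag{22}$$
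So, after decreasing $\delta$, the contraction also works in the smaller space $L^m_tL^p_x\cap\mathcal K_{\infty,\infty}$. Hölder's inequality then gives $\|F\|_{L^1_tL^\rho_x}\le C\|\varphi-\varphi'\|_B$, and (22) gives the Lipschitz bound.

For small $\varphi\in\mathcal S$, we have $U[\varphi]\in C([0,\infty);E)\subset C([0,\infty);B)$. The Lipschitz bound extends continuity in $B$ to small $\varphi\in B^\circ$. ∎

## 6. Proof of Theorem 1(A) and (C2)

In both parts $d<\theta/m$, so Section 3 applies.

**Proof of (A).** By (8), we can choose $\bar q>m$ with $H\hookrightarrow B$.

There are real $\varphi_k\in\mathcal S$ with $\varphi_k\to\varphi$ in $\mathcal S'$ and $\|\varphi_k\|_B\le C\|\varphi\|_B$. For example, take
$$\varphi_k=\phi(2^{-k-3}x)\sum_{|j|\le k}\dot\Delta_j\varphi,$$
where $\phi$ is an amplitude with spectrum in the unit ball and $\phi(0)=1$. The $j$th term still has spectrum in an annulus of size $2^j$, which gives the bound. If $\varphi\in B^\circ$, choose instead $\varphi_k\to\varphi$ in $B$ with $\|\varphi_k\|_B\le2\|\varphi\|_B$.

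For small $\eta>0$, the solution $v$ with datum $\eta\phi$ exists on $[0,1]$ and satisfies $v(t)=\eta S(t)\phi+O(\eta^m)$ in $E$. Apply Section 4 to $v$ and $(\varphi_k)$, with $T=1$ and tolerance $\eta^2$. The resulting solution $u^\eta$ satisfies
$$\|u^\eta(t)\|_E\le C\eta t^{-1/m},\qquad u^\eta(1)=\eta S(1)\phi+o(\eta)\quad\text{in }E.\tag{23}$$
By (17) with $k=0$, $g=0$ and $\mathcal N=\|\cdot\|_B$,
$$\|u^\eta(t)\|_B\le C\|\varphi\|_B+C\eta.$$
Since $a\ge\sigma\ge\theta/m$, (3) holds on $(0,1]$ for small $\eta$. The bound in $B$ upgrades the convergence $u^\eta(t)\to\varphi$ from $\mathcal D'$ to $\mathcal S'$. If $\varphi\in B^\circ$, Section 4 gives convergence in $B$.

To continue the solution, fix $p_0\in(r_c,p_*)$. By (8) and (23), $\|u^\eta(1/2)\|_{\mathcal B_{p_0,1}}\le C\eta$. Section 5 extends $u^\eta$ to all $t\ge1/2$ as a solution that is continuous in $E$. For $t\ge1$ it satisfies
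$$\|u^\eta(t)\|_{\mathcal B_{p_0,1}}+t^{\sigma_{p_0}/\theta}\|u^\eta(t)\|_{p_0}+t^{a/\theta}\|u^\eta(t)\|_\infty\le C\eta.$$
Embedding and interpolation give (3) for all $t$. Since $S(1)\phi\ne0$, (23) shows that infinitely many of the $u^\eta$ are distinct.

Finally, write $u=u^\eta$. For $\tau\le t/2$,
$$\|\dot\Delta_jS(t-\tau)u(\tau)\|_\infty\le C2^{ja}e^{-ct2^{j\theta}}\sup_s\|u(s)\|_B,$$
which is summable over $j\in\mathbb Z$. Each block converges pointwise to $\dot\Delta_jS(t)\varphi$ as $\tau\downarrow0$. Hence (2) implies (4). ∎

**End of the proof of Theorem 2.** The estimates (23) and the continuation argument use no bound on $(\varphi_k)$. They therefore apply to every $\varphi\in\mathcal D'$ and give infinitely many global solutions with trace $\varphi$. ∎

**Proof of (C2).** Choose a real $g_0$ with $\hat g_0\in C_c^\infty(\{1<|\xi|<2\})$ and $Qg_0\ne0$. Put
$$g_J=\sum_{j=1}^J2^{10jn/\rho}g_0\big(2^{10j}(x-y_j)\big).$$
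If the points $y_j$ are far enough apart, then $\|g_J\|_\rho\le CJ^{1/\rho}$. The spectra of the summands are separated and $n/\rho+d=\sigma+n/p$, so $\|Qg_J\|_B\ge cJ^{1/q}$.

Let $\eta>0$. Since $q<\rho$, a multiple $g$ of some $g_J$ satisfies
$$\|g\|_\rho\le\eta,\qquad \|Qg\|_B\ge3/\varepsilon.$$
Let $v$ be the solution with datum $h=Qg\in\mathcal S$. By (8), we can choose $T<\varepsilon$ such that $v\in C([0,T];E)$ and $\|v(T)\|_B\ge2/\varepsilon$.

Let $0<\eta'<\min(1,\eta)$. By (D1), choose an amplitude $A$ with $\|f(A)-g\|_E\le\eta'$, and take $L=1$. Then $\Theta\le C\eta'$ and $\|A\|_\infty^m\le\|g\|_\infty+1$. By (13), the number $M$ in Lemma 5 can be chosen independently of $\eta'$.

For small $\eta'$ and large $N$, Lemmas 4 and 5 show that the solution $u$ with datum $v(0)-h+w_N=w_N$ exists on $[0,T]$ and satisfies
$$\|u(T)-v(T)\|_E\le C_{M,T}\,\eta'+\|z_N(T)\|_E.$$
The last term tends to $0$ as $N\to\infty$, by (14). Taking $\eta'$ small and then $N$ large gives $\|u(T)\|_B>1/\varepsilon$.

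On the other hand, (13) gives
$$\|w_N\|_B\le C\|A\|_p=C\|f(A)\|_\rho^{1/m}\le C(2\eta)^{1/m},$$
with $C$ independent of $T$. This is less than $\varepsilon$ if $\eta$ was chosen small enough. ∎

## 7. Two remarks on sharpness

**Large data.** Global existence for all data fails in general in the range of (B). For $Q=1$ and $\theta=2$, large positive Schwartz data blow up in finite time [F]. By the uniqueness in (B), no global solution tends to such a datum in $B$.

**The rate $t^{-1/m}$.** Let $d<\theta/m$. Suppose that two solutions $u,u'\in L^m(0,T;L^\infty)$ satisfy $u(t)-u'(t)\to0$ in some space $B^{-s}_{\infty,\infty}$. Letting $\tau\downarrow0$ in (2) gives $u-u'=\mathcal G(f(u)-f(u'))$. With all norms in $L^m(0,T';L^\infty)$, Young's inequality gives
$$\|u-u'\|\le C(T')^{1/m-\beta}(\|u\|+\|u'\|)^b\|u-u'\|.$$
Thus $u=u'$ for small times, and hence on $(0,T)$. So the exponent $1/m$ in Theorem 2, with convergence in $Y=H$, cannot be lowered.

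## References

- [BC] H. Brezis, T. Cazenave, *A nonlinear heat equation with singular initial data*, J. Anal. Math. 68 (1996).
- [BCo] L. Brandolese, F. Cortez, *Blowup for the nonlinear heat equation with small initial data in scale-invariant Besov norms*, J. Funct. Anal. 276 (2019).
- [BP] J. Bourgain, N. Pavlović, *Ill-posedness of the Navier–Stokes equations in a critical space in 3D*, J. Funct. Anal. 255 (2008).
- [CDNW] T. Cazenave, F. Dickstein, I. Naumkin, F. Weissler, *Sign-changing self-similar solutions of the nonlinear heat equation with positive initial value*, Amer. J. Math. 142 (2020).
- [CDP] A. Cheskidov, M. Dai, S. Palasek, *Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier–Stokes equations*, preprint (2025).
- [CH] A. Cheskidov, H. Hou, *Global existence of smooth solutions to the Navier–Stokes equations for initial data with infinite energy*, arXiv:2610.18797.
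- [CLY1] Z. Chen, S. Liu, Z. Yin, *Non-uniqueness for the hyperdissipative Navier–Stokes equations with arbitrarily small subcritical data*, arXiv:2605.29934.
- [CLY2] Z. Chen, S. Liu, Z. Yin, *Uniqueness and non-uniqueness of smooth solutions to the incompressible Navier–Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$*, arXiv:2611.25612.
- [COW] I. Chevyrev, T. Oh, Y. Wang, *Norm inflation for the cubic nonlinear heat equation above the scaling critical regularity*, arXiv:2205.14488.
- [CP] M. Coiculescu, S. Palasek, *Non-uniqueness of smooth solutions of the Navier–Stokes equations from critical data* (2025).
- [DP] G. Y. Diebou, N. C. Phuc, *Optimal global well-posedness for semilinear heat equations*, arXiv:2610.27365.
- [F] H. Fujita, *On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$*, J. Fac. Sci. Univ. Tokyo 13 (1966).
- [HW] A. Haraux, F. Weissler, *Non-uniqueness for a semilinear initial value problem*, Indiana Univ. Math. J. 31 (1982).
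- [J] B. Jawerth, *Some observations on Besov and Lizorkin–Triebel spaces*, Math. Scand. 40 (1977).
- [KY] H. Kozono, M. Yamazaki, *Semilinear heat equations and the Navier–Stokes equation with distributions in new function spaces as initial data*, Comm. PDE 19 (1994).
- [LR] P. G. Lemarié-Rieusset, *Sobolev multipliers, maximal functions and parabolic equations with a quadratic nonlinearity*, J. Funct. Anal. 274 (2018).
- [MYZ] C. Miao, B. Yuan, B. Zhang, *Well-posedness of the Cauchy problem for the fractional power dissipative equations*, Nonlinear Anal. 68 (2008).
- [Te] E. Terraneo, *Non-uniqueness for a critical non-linear heat equation*, Comm. PDE 27 (2002).
- [To] B. T. Torebek, *Nonuniqueness and failure of positivity preservation for doubly critical semilinear heat equations*, arXiv:2610.40315.
- [W] B. Wang, *Ill-posedness for the Navier–Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$*, Adv. Math. 268 (2015).
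- [Z] E. Zhanpeisov, *Existence of solutions to fractional semilinear parabolic equations in Besov–Morrey spaces*, arXiv:2301.04263.
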